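# The defect of the Hochschild–Kostant–Rosenberg theorem in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$, we find all possible differences between the dimensions of Hodge cohomology and of Hochschild homology for smooth proper $d$-folds in characteristic $p$. Antieau and Vezzosi showed that these differences vanish for $d\le p$. Our main step is to construct varieties whose HKR spectral sequence has exactly one dual pair of non-zero differentials, each of rank one. For $d<2p$ this also determines the possible ranks of all the individual differentials.

**Mathematics Subject Classification 2020.** 14F10, 14G17, 16E40, 19D55.

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p>0$. For a smooth $k$-scheme $X$, the Hochschild–Kostant–Rosenberg theorem [HKR] identifies the homology sheaves of the complex $\underline{\mathrm{HH}}_X$ of Hochschild chains with the sheaves $\Omega^t_X$. It gives a spectral sequence
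$$\mathrm E_2^{s,t}=H^s(X,\Omega_X^t)\Rightarrow \mathrm{HH}_{t-s}(X),\qquad d_r^{s,t}\colon \mathrm E_r^{s,t}\to \mathrm E_r^{s+r,t+r-1}.$$
When $X$ is proper of dimension $d$, the failure of degeneration is measured by the **defects**
$$\delta_n(X)=\sum_{t-s=n}\dim H^s(X,\Omega^t_X)-\dim \mathrm{HH}_n(X).$$

Yekutieli [Y] proved that the defects vanish for $d<p$, and Antieau and Vezzosi [AV] used duality to reach $d=p$. Antieau, Bhatt and Mathew [ABM] then found a projective $2p$-fold with $d_p^{0,1}\ne0$. Mundinger [M] showed that $d_r=0$ for $r<p$ and computed $d_p$ for liftable varieties. He asked whether degeneration can fail for $p<d<2p$ [M, Question 5.3.1]. For the Hodge–de Rham spectral sequence, Cheng [C] has recently determined which differentials can be non-zero.

We consider a quantitative question, which requires control of all the differentials of one variety at once.

**Question 1.1.** Which defects, and which ranks of differentials, occur in dimension $d$?

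For the defects we give a complete answer.

**Theorem 1.2.** *Let $d\geq1$. A sequence of integers $(\delta_n)_{n\in\mathbb Z}$ is the sequence of defects of a smooth proper $k$-scheme of dimension $d$ if and only if*
$$\sum_n\delta_nT^n=\sum_{n=1}^{d-p}m_n\,(T^n+T^{n-1}+T^{1-n}+T^{-n})$$
*for some integers $m_n\ge0$. Every such sequence is realized by a connected smooth projective variety.*

For $d\le p$ the sum is empty, and we recover the degeneration theorem of [AV].

Theorem 1.2 follows from a result on individual differentials. Call a triple $(r,s,t)$ with $r\ge2$ **admissible** in dimension $d$ if
$$(p-1)\mid(r-1),\qquad 0\le s\le d-r,\qquad 1\le t\le d-r.$$
Its **dual** is $(r,\,d-r-s,\,d-r+1-t)$, which is always a different triple. A function from triples to non-negative integers is admissible if it is supported on admissible triples and takes equal values on dual triples. The function $\rho_X(r,s,t)=\operatorname{rank}d_r^{s,t}$ is admissible (Proposition 2.2).

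An admissible triple **crosses the middle** if $s+t<d<s+t+2r-1$. This condition is preserved by duality.

**Theorem 1.3.** *Every admissible function supported on triples that cross the middle is equal to $\rho_X$ for a connected smooth projective $d$-fold $X$. In particular, for $d<2p$ the functions $\rho_X$ are exactly the admissible functions.*

**Example 1.4.** For threefolds in characteristic $2$, the possible values of $(\delta_{-1},\delta_0,\delta_1)$ are $(m,2m,m)$ with $m\ge0$. For any $p$ and any $2\le r<d$ with $(p-1)\mid(r-1)$, some $d$-fold has non-zero differentials on page $r$ alone and has $\sum\delta_n=4$.

For the remaining triples we can prescribe the ranks only modulo an integer. This is enough to exclude any further linear relation or congruence.

**Corollary 1.5.** *For every $d$ and $N\geq1$, every admissible function is congruent modulo $N$ to $\rho_X$ for a smooth projective, possibly disconnected, $X$ of pure dimension $d$.*

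The proof starts from the mechanism of [ABM], by which a $p$-torsion line bundle produces a differential. A toric construction places such a differential on page $r$ of an $(r+1)$-fold. The main work is to move it and to remove all other differentials.

To remove differentials we repeatedly replace a variety by a complete intersection in a blow-up along it. This is modelled on surgery below the middle dimension [Kr]; Kollár and Voisin [KV] use complete intersections in blow-ups to smooth cycles. To move differentials we use quotients of products like those of Cynk–Hulek [CH] and Schreieder [S]. The corollary is an analogue of the results on Hodge numbers in [KS] and [PS].

Section 2 concerns the filtration on Hochschild homology. Section 3 contains the two geometric constructions, and Section 4 proves the results above.

## 2. Hochschild homology

Apart from compactifications and cones, all schemes are smooth, separated, equidimensional and of finite type over $k$. We often suppress pullbacks, and we write $\pm$ for signs that play no role.

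Put $H(X)=\bigoplus H^s(X,\Omega^t)$. A class in $H^s(X,\Omega^t)$ has **type** $(s,t)$, **degree** $t-s$ and **weight** $s+t$. Put
$$F^t_n(X)=H^{-n}(X,\tau_{\ge t}\underline{\mathrm{HH}}_X),$$
and give its elements degree $n$ and weight $2t-n$. The shuffle product makes $F(X)=\bigoplus F^t_n(X)$ a graded-commutative ring. The spectral sequence is multiplicative and comes from the exact couple
$$\cdots\to F^{t+1}_n\xrightarrow{\ \iota\ }F^t_n\to H^{t-n}(X,\Omega^t)\xrightarrow{\ \partial\ }F^{t+1}_{n-1}\to\cdots,$$
whose maps are linear over $F(X)$. We write $\bar\zeta\in H(X)$ for the image of $\zeta\in F(X)$.

A class $x$ **survives to page $r$** if $\partial x=\iota^{r-2}\zeta$ for some $\zeta$; then $\bar\zeta$ represents $d_rx$. It is **permanent** if $\partial x=0$. Both properties are preserved by products.

An element of $F(X)$ is **torsion** if a power of $\iota$ kills it. The image in $H(X)$ of a torsion element is a boundary. If that image is zero, the element is $\iota$ times another torsion element. By descending induction on $t$, we obtain the following bound.

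**(T)** The dimension of the torsion in $F^t_n(X)$ is at most the total rank of the differentials whose targets have degree $n$ and lie in rows $\ge t$.

We identify $F^0_0(X)$ with $\mathrm{HH}_0(\mathrm{Perf}_X)$ by [Ke, §5.2], and write $\mathrm{ch}\colon K_0(X)\to F^0_0(X)$ for the Chern character. The unit splits $\mathcal O_X$ off $\underline{\mathrm{HH}}_X$. Hence classes of type $(s,0)$ are permanent and $F^1_0\subset F^0_0$.

For a line bundle $L$, put
$$\xi(L)=\mathrm{ch}(L)-1\in F^1_0(X).$$
This lifts $c_1(L)$. If $N>\dim X$ is a power of $p$, then $\mathrm{ch}(L^N)-1=(\mathrm{ch}(L)-1)^N=0$. So $\xi(L)$ depends only on $L$ modulo $N$th powers.

For $X$ proper of dimension $d$, let $\int_X$ be the composite $H^d(X,\Omega^d)=F^d_0\to F^0_0\to k$, where the last map is induced by $R\Gamma$.

**Proposition 2.1.** *A closed immersion $i\colon X\to Z$ of codimension $c$ induces a map of exact couples $i_*$, with $i_*F^t_n(X)\subset F^{t+c}_n(Z)$, which satisfies the projection formula. If $c=1$, then $i_*1=-\xi(\mathcal O(-X))$. If $Z$ is proper, then $\int_Zi_*=\int_X$.*

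*Proof.* Pushforward of perfect complexes is compatible with restriction to open sets and is linear over $\mathrm{Perf}_Z$. It therefore gives a map of $\underline{\mathrm{HH}}_Z$-modules
$$i_*\underline{\mathrm{HH}}_X\to R\underline\Gamma_X\underline{\mathrm{HH}}_Z.$$
The local cohomology of $\Omega^t_Z$ along $X$ is concentrated in degree $c$. Hence
$$\tau_{\ge t}R\underline\Gamma_X\underline{\mathrm{HH}}_Z\simeq R\underline\Gamma_X\tau_{\ge t+c}\underline{\mathrm{HH}}_Z,$$
and truncation gives a map of filtered modules. The formula for $i_*1$ can be checked in $F_0^0$, where it computes $\mathrm{ch}(\mathcal O_X)$. The last claim follows from $R\Gamma\circ i_*=R\Gamma$. ∎

Applying this to a point shows that $\int_X$ is non-zero on every component: it is the trace of Serre duality, normalized on the class of a point. Thus, for proper schemes, $i_*$ on Hodge cohomology is the transpose of $i^*$.

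The next result combines the Adams operations of [L] with a form of the duality argument of [AV].

**Proposition 2.2.** *For any $X$, we have $d_r=0$ unless $(p-1)\mid(r-1)$. If $X$ is proper, then $\rho_X$ is admissible, and $d_r$ is self-adjoint up to sign for the Serre pairing.*

*Proof.* The degree $n$ map of the circle induces an $\mathcal O_X$-algebra endomorphism of $\underline{\mathrm{HH}}_X$. It acts by $n$ on $\Omega^1$, hence by $n^t$ on $\mathrm E_r^{s,t}$. Taking for $n$ a primitive root modulo $p$ proves the first claim.

Let $X$ be proper and connected. Since $\int_X$ factors through $F^0_0$, no differential hits $H^d(X,\Omega^d)$. By the Leibniz rule and induction on $r$, the pairing $\mathrm E_r^{s,t}\times\mathrm E_r^{d-s,d-t}\to k$ is perfect and $d_r$ is self-adjoint up to sign. Dual triples therefore have equal ranks. No differential leaves row $0$, so none enters row $d$. ∎

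The sources of two dual differentials on page $r$ have degrees with sum $1$ and weights with sum $2(d-r)+1$. In particular, **one of the two sources has weight less than $d$**.

Let $\chi$ be a line bundle with a trivialization of $\chi^p$. The $p$th power of a local generator is then a unit $f$, and the forms $d\log f$ glue to a form $a(\chi)\in H^0(X,\Omega^1)$. The following is a filtered version of the computation for $B\mu_p$ in [ABM].

**Lemma 2.3.** *If $X$ is quasi-projective, then $\partial a(\chi)=\lambda\,\iota^{p-2}\xi(\chi)^p$ for some $\lambda\in k^\times$.*

*Proof.* Write $\chi$ as a pullback of $\mathcal O(1,-1)$ from $\mathbb P^n\times\mathbb P^n$, with $n\ge p$. By naturality we may take $X$ to be the torsor of trivializations of $\mathcal O(p,-p)$.

Then $\Omega^1_X$ is the direct sum of $\mathcal O_X\,a(\chi)$ and the pullback of $\Omega^1_{\mathbb P^n\times\mathbb P^n}$. Decomposing under $\mathbb G_m$ shows that $H^0(X,\Omega^1)=k\,a(\chi)$ and that $c_1(\chi)^p\neq0$.

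The element $\xi(\chi)^p$ maps to $\mathrm{ch}(\chi^p)-1=0$ in $F^1_0$. Hence $\iota^{p-2}\xi(\chi)^p=\partial b$ for a global $1$-form $b$, and $d_pb=c_1(\chi)^p$. Since $\mathrm E_p=\mathrm E_2$, we have $b\ne0$. ∎

## 3. Two constructions

Call $Z$ **$n$-proper** if it is a dense open subscheme of a projective scheme $\bar Z\subset\mathbb P^M$ with
$$\dim Z-\dim(\bar Z\setminus Z)>n,$$
where $\dim\emptyset=-1$. A projective $n$-fold is $n$-proper.

**Lemma 3.1.** *Let $Z$ be $n$-proper.*

1. *If $Z'\subset Z$ is a smooth hypersurface section of sufficiently large degree, then $H(Z)\to H(Z')$ is bijective in weights $<n-1$ and injective in weight $n-1$.*
2. *If $X\subset Z$ is projective and $2\dim X<n$, there is a projective $Z'$ of dimension $\geq n$ with $X\subset Z'\subset Z$, such that $H(Z)\to H(Z')$ is bijective in weights $<n-1$.*

*In both cases we can require the same for the inverse image of $Z'$ in a given finite étale cover of $Z$.*

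*Proof.* We use Grothendieck's finiteness theorem [G, VIII, Corollaire 2.3] in the following form. Let $W$ be a smooth open subset of an equidimensional affine $k$-scheme $\operatorname{Spec}R$ of finite type, with complement of codimension $>n$. Then $H^s(W,\mathcal F)$ is a finite $R$-module for every vector bundle $\mathcal F$ and every $s<n$.

Applied to the cone over $\bar Z$, this gives $H^s(Z,\mathcal F(-j))=0$ for $s<n$ and $j\gg0$. So we may assume that $H^s(Z,\Omega^t(-jZ'))=0$ for $s<n$, all $t$ and all $j\ge1$. Consider
$$0\to\Omega^t_Z(-Z')\to\Omega^t_Z\to\Omega^t_Z|_{Z'}\to0,\qquad 0\to\Omega^{t-1}_{Z'}(-Z')\to\Omega^t_Z|_{Z'}\to\Omega^t_{Z'}\to0.$$
Twisting and inducting on $t$ gives $H^s(Z',\Omega^t_{Z'}(-jZ'))=0$ for $s+t<n-1$ and $j\geq1$. The untwisted sequences then give (1). For a cover, tensor throughout with the direct image of its structure sheaf.

For (2), a general hypersurface of large degree through $X$ cuts $Z$ smoothly, because $\dim Z>2\dim X$ [KA, Theorem 7]. It contains no component of $\bar Z\setminus Z$. If this boundary is non-empty, the section is again $n$-proper, and we repeat until the boundary is empty. ∎

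**Construction 3.2.** Let $Z$ be connected and projective. Let $X\subset Z$ be closed, of dimension $d\ge1$ and codimension $c\ge2$. Let $B$ be the blow-up along $X$, with exceptional divisor $j\colon D\to B$, and put $\xi=\xi(\mathcal O(-D))=-j_*1$. By the blow-up formula [Gr, IV.1], $H(B)$ is spanned by $H(Z)$ and the classes $j_*(\bar\xi^{\,b}x)$ with $x\in H(X)$ and $b\ge0$.

Choose a very ample bundle $A=\mathcal O(-D)\otimes A_0^N$, where $N>\dim B$ is a power of $p$. Then $\xi(A^b)=\xi$ whenever $b\equiv1\pmod N$. Cut $B$ successively by general sections of such powers, each large enough for Lemma 3.1. Let $X^+$ be the result after $c-1$ cuts and $X^\flat$ the result after $c$ cuts. They are connected, of dimensions $d+1$ and $d$.

The class $\bar\xi^{\,c-1}$ has degree one on the fibres of $D\to X$. Hence
$$\int_{X^\flat}x=\pm\int_Xx\quad(x\in H(Z)),\qquad \int_{X^+\cap D}x=\pm\int_Xx\quad(x\in H(X)).\tag{1}$$

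**Lemma 3.3.** *If $\zeta\in F(B)$ has weight $>d$ and $\xi^c\zeta=0$, then $\zeta|_{X^\flat}=0$. This applies to every $\zeta\in F(Z)$ of weight $>d$ with $\zeta|_X=0$.*

*Proof.* Let $i_*$ be the composite of the maps of Proposition 2.1 for the $c$ cuts. Then $i_*(\zeta|_{X^\flat})$ is a unit times $\xi^c\zeta$.

By Lemma 3.1 and duality, $i_*$ on Hodge cohomology is injective on weights $>d$ and surjective on weights $\ge d$. The four lemma and descending induction on $t$ show that $i_*$ is injective on $F^t_n(X^\flat)$ when $2t-n>d$.

For the last claim, note that $\xi\zeta=-j_*(\zeta|_D)=0$. ∎

**Proposition 3.4.** *Let $X_0$ be projective of dimension $d\ge1$. Let $X_0\to Z$ be a map to a connected $(2d+2)$-proper scheme. There is a connected projective $d$-fold $X\to Z$ with the following properties.*

*(a) $\int_Xx=\pm\int_{X_0}x$ for $x\in H^d(Z,\Omega^d)$.*

*(b) An element of $F(Z)$ of weight $>d$ that vanishes on $X_0$ vanishes on $X$.*

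*(c) In weights $<d$, $H(X)$ is spanned by products $x\eta$, where $x\in H(Z)$ and $\eta\in H(X)$ is permanent of degree $0$.*

*Proof.* Embed $X_0$ in $Z\times\mathbb P^M$ over $Z$. By Lemma 3.1(2), and because the hyperplane class is permanent, we reduce to the case where $Z$ is projective.

Given a projective $d$-fold $X\to Z$, embed it in some $Z\times\mathbb P^M$ and replace it by $X^\flat$. This preserves (a) and (b), by (1) and Lemma 3.3.

Suppose (c) holds for $X$ in weights $<w$. The map $j_*$ raises weights by two, and
$$j_*(\bar\xi^{\,b}x\eta)=x\,j_*(\bar\xi^{\,b}\eta),$$
where the last factor is permanent of degree $0$. So (c) holds for $X^\flat$ in weights $<\min(w+2,d)$. Start with $X_0$ and $w=0$, and repeat $d$ times. ∎

For the second construction, fix an ordinary elliptic curve $C$ defined over $\mathbb F_p$ and a non-zero class $u\in H^1(C,\mathcal O)$.

**Proposition 3.5.** *Let $r=1+m(p-1)$ with $m\ge1$. There are a smooth projective toric variety $S$, a line bundle $L$ on $S$ and an element $\zeta\in F^r_0(S)$ such that*
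$$\xi(L)^p=\iota^{r-p}\zeta.$$
*There is also a projective $(r+1)$-fold $X_0\to S\times C$ such that $\chi=L|_{X_0}$ is $p$-torsion and*
$$\int_{X_0}\bar\zeta\;a(\chi)\,u\ne0.$$

*Proof.* **Step 1: piecewise linear functions.** Put $d=r+1$. Divide $\{1,\dots,d\}$ into consecutive intervals $I_1,\dots,I_m$, with $|I_i|=p-1$ for $i<m$ and $|I_m|=p+1$. Let $\gamma\in\mathbb R^d$ have $j$th coordinate $p^{-i}$ for $j\in I_i$.

Put $\Lambda=\mathbb Z^d+\mathbb Z\gamma$. Call a function *integral* if it is integer-valued on $\Lambda$, and let $M$ be the lattice of integral linear functions. Choose a power $N>d+2$ of $p$, and put
$$Q=p^mN,\qquad q=Q^d,\qquad v=(Q^{d-1},\dots,Q,1).$$
In terms of the coordinates $x_j$, define
$$h=\min(0,Qx_1,Q^2x_2,\dots,Q^dx_d),$$
$$g_j=x_j-\min(0,Qx_{j+1},\dots,Q^{d-j}x_d),\qquad G_j=\max(g_j,(1-Q)g_j).$$
Then $G_j\ge0$ everywhere, $G_j=x_j$ on the positive orthant, and $G_j-x_j\in N\mathbb Z$ on $\Lambda$.

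Let $\mathcal T$ be the set where the minimum defining $h$ is attained at least twice. At a point of $\mathcal T$, the least $j$ with $Q^jx_j=h$ satisfies $g_j=0$. So some $G_j$ vanishes there.

Next define
$$\eta_m=\min_{j\in I_m}G_j,\qquad \eta_i=\min\Big(p\eta_{i+1},\ \min_{j\in I_i}G_j\Big)\quad(i<m),$$
$$y_j=G_j-\eta_i\quad(j\in I_i),\qquad y_i'=p\eta_{i+1}-\eta_i\quad(i<m).$$
On $n\gamma+\mathbb Z^d$, the functions $\eta_i$, $x_j$ and $G_j$, for $j\in I_i$, take values in $np^{-i}+\mathbb Z$. Hence $y_j$, $y_i'$, $x_1-\eta_1$ and $p\eta_1$ are integral. Moreover $\eta_1=0$ on $\mathcal T$.

**Step 2: the variety $S$.** Choose a smooth projective fan $\Sigma$ for $\Lambda$ on whose cones all these functions are linear. Put $\tau=\mathcal O(N,-N)$ on $\mathbb P^1\times\mathbb P^1$. Let $S$ be the toric bundle with fibre fan $\Sigma$ that compactifies the torsor $\operatorname{Spec}\bigoplus_{\mu\in M}\tau^{-\mu(v)}$. It is a projective toric variety of dimension $d+2$.

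An integral function $\varphi$ that is linear on the cones of $\Sigma$ defines a divisor, whose multiplicities are the values of $\varphi$ on the primitive ray generators. Write $\mathcal O(\varphi)$ for its line bundle. For $\mu\in M$, the monomial $w^\mu$ is a rational section of $\tau^{\mu(v)}$ and gives $\mathcal O(\mu)\cong\tau^{\mu(v)}$. Put
$$L=\mathcal O(x_1-\eta_1)\otimes\tau^{-x_1(v)},\qquad\text{so that}\qquad L^p\cong\mathcal O(-p\eta_1).$$

Now work modulo $N$th powers of line bundles. The difference of two coordinates in one interval lies in $M$, so the bundles $\mathcal O(y_j)$ with $j\in I_i$ have a common class $L_i$. We have $L_1=L$. For $j\in I_i$ and $j'\in I_{i+1}$ we have $x_j-px_{j'}\in M$, so $\mathcal O(y_i')$ has class $L_i\otimes L_{i+1}^{-p}$.

For $i<m$, the $p$ functions $y_i'$ and $y_j$, $j\in I_i$, are non-negative with minimum zero. On each cone one of them vanishes identically, so their divisors have empty intersection. Put $\xi_i=\xi(L_i)$. Taking products with supports gives
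$$\xi_i^{p-1}\,\xi(L_i\otimes L_{i+1}^{-p})=0\quad\text{in }F^p_0(S).$$
After multiplication by $\mathrm{ch}(L_{i+1})^p$, this reads $\xi_i^p=\iota^{p-1}\xi_i^{p-1}\xi_{i+1}^p$. We may therefore take
$$\zeta=\xi_1^{p-1}\cdots\xi_{m-1}^{p-1}\xi_m^p,\qquad\text{with}\qquad \bar\zeta=\prod_{j=1}^rc_1(\mathcal O(y_j)).$$

**Step 3: the variety $X_0$.** Choose two line bundles of degree two on $C$ whose ratio has order $Nq$. They define a map $C\to\mathbb P^1\times\mathbb P^1$ for which $\tau|_C$ has order $q$. Let $\pi\colon V\to C$ be the pullback of $S$.

Put $M'=\{\mu\in M:q\mid\mu(v)\}$. A trivialization of $\tau^q|_C$ makes $w^\mu$ a rational function on $V$ for $\mu\in M'$. Choose $\kappa\ge d$ prime to $p$. Let $\Delta$ be the simplex with vertices $0$ and $\kappa Q^jx_j$, for $1\le j\le d$. We define $X_0\subset V$ as the zero scheme of a general section
$$\sum_{\mu\in\Delta\cap M'}c_\mu w^\mu\quad\text{of}\quad\mathcal O(-\kappa h).$$

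We check smoothness on the stratum $V_\sigma$ of each cone $\sigma$. First, $V_\sigma$ is smooth over the torus with character group $M'\cap\sigma^\perp$. To see this, choose a basis $\mu_1,\mu_2,\dots$ of $M\cap\sigma^\perp$ with $\mu_i(v)=0$ for $i>1$. Let $q'$ be the order of $\tau^{\mu_1(v)}|_C$. The map to the torus has coordinates $w^{q'\mu_1},w^{\mu_2},\dots$. If $q'=1$, these are fibre coordinates. If $q'>1$, all but the first are fibre coordinates, and $d\log w^{q'\mu_1}$ is the form attached to a line bundle of order $p$ on $C$. That form has no zeros. In both cases the differentials are independent.

Now let $\Delta_\sigma$ be the face of $\Delta$ consisting of those $\mu$ that equal $\kappa h$ on $\sigma$. Let $\mu_0$ be one of its vertices. The equation of $X_0\cap V_\sigma$ is
$$\sum_{\mu\in\Delta_\sigma\cap M'}c_\mu w^{\mu-\mu_0}=0.$$
The simplex $\Delta_\sigma/\kappa$ has vertices in $M'$. As $\kappa\ge d$, the set $\Delta_\sigma-\mu_0$ contains the parallelepiped spanned by its edges at $\mu_0/\kappa$. Hence the exponents generate a saturated subgroup of $M'\cap\sigma^\perp$, and the monomials embed the corresponding quotient torus. By Bertini's theorem, $X_0\cap V_\sigma$ is a smooth divisor in $V_\sigma$, or is empty. So $X_0$ is smooth.

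If $\sigma\not\subset\mathcal T$, then $\Delta_\sigma$ is a point and $X_0\cap V_\sigma$ is empty. Since $\eta_1$ vanishes on $\mathcal T$, the bundle $\chi^p$ is trivial.

**Step 4: a zero-cycle.** We compute, in Chow groups,
$$\nu=\pi_*\Big([X_0]\cdot c_1(L)\prod_{j=1}^rc_1(\mathcal O(y_j))\Big)\in\operatorname{Pic}C.$$

For a continuous homogeneous piecewise polynomial $\Phi$, put $\mathcal I(\Phi)=\sum_\sigma\Phi|_\sigma/e_\sigma$. Here $\sigma$ runs over the maximal cones, and $e_\sigma$ is the product of the basis dual to the generators of $\sigma$. By [B, §2], $\mathcal I(\Phi)$ is a polynomial of degree $\deg\Phi-d$, and it is unchanged by subdividing the fan.

The pushforward to $C$ of a product of $d$ divisors $\varphi_i$ is $\mathcal I(\prod\varphi_i)[C]$. For $d+1$ divisors it is $\mathcal I(\prod\varphi_i)(v)\,c_1(\tau)$. Indeed, both sides are linear over $\operatorname{Sym}M$. They agree on the square-free monomials in the toric divisors, and these generate the Stanley–Reisner ring as a $\operatorname{Sym}M$-module.

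On $V$ we have $\mathcal O(Qx_1)\cong\tau^q\cong\mathcal O$, so $[X_0]$ is represented by $\kappa(Qx_1-h)$. In $c_1(L)$ the contributions of $x_1$ and $\tau^{-x_1(v)}$ cancel. Therefore
$$\nu=-\kappa\,\mathcal I\big((Qx_1-h)\,\eta_1y_1\cdots y_r\big)(v)\;c_1(\tau).$$

Since $\eta_1$ vanishes on $\mathcal T$, we can write $\eta_1y_1\cdots y_r=\sum_{j=0}^d\Phi_j$ with each $\Phi_j$ continuous. Here $\Phi_0$ is supported on the positive orthant $\{h=0\}$, and $\Phi_j$ is supported on $\{h=Q^jx_j\}$ for $j\geq1$. Each $\mathcal I(\Phi_j)$ is a constant, and $Q^jx_j(v)=q$ for every $j\geq1$. Hence
$$\nu=-\kappa q\,\mathcal I(\Phi_0)\,c_1(\tau).$$

Let $\sigma_0$ be the cone spanned by $\gamma$ and the first $r$ standard basis vectors. These vectors form a basis of $\Lambda$, and on $\sigma_0$ the functions $p\eta_1,y_1,\dots,y_r$ form the dual basis. If $y_1,\dots,y_r$ are all positive at a point of the orthant, then $\eta_i=p^{m-i}x_d$ there for all $i$, and the point lies in $\sigma_0$.

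Thus $p\Phi_0$ equals $e_{\sigma_0}$ on $\sigma_0$ and vanishes elsewhere. So $\mathcal I(\Phi_0)=1/p$, and $\nu=\tau^{-\kappa q/p}$ has order exactly $p$.

**Step 5: the integral.** We claim that
$$\int_{X_0}\bar\zeta\,a(\chi)\,u=\pm\int_Ca(\nu)\,u.$$
Both sides make sense for any $r$ line bundles in place of the $\mathcal O(y_j)$, and they are multilinear in these bundles. Taking them very ample reduces us to a smooth curve $\Gamma\to C$ in place of $X_0$, with $\nu=\pi_*c_1(\chi|_\Gamma)$.

A contracted component contributes zero to both sides. On the other components $\nu$ is the norm of $\chi$. The claim then follows from $\operatorname{Tr}(d\log f)=d\log\operatorname{Nm}(f)$, since the trace on forms is dual to pullback. This identity is classical for separable maps, and for Frobenius it is the invariance of $d\log f$ under the Cartier operator.

As $\nu$ is non-trivial, $a(\nu)\ne0$. Since $C$ is elliptic, the right side is non-zero. ∎

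## 4. Proofs

Fix $r\geq2$ with $(p-1)\mid(r-1)$, and fix a prime $\ell\ne p$. Call a connected projective $X$ **elementary** if $\rho_X$ equals $1$ on one dual pair of triples and vanishes elsewhere.

All finite groups below have order prime to $p$. For a free action, $H$ of the quotient is the invariant part of $H$. The same then holds for $F$, by the five lemma.

For a non-trivial group $G$, let $P_G$ be the free locus in $\mathbb P(k[G]^{\oplus n})$. Its complement has codimension at least $n$. We always take $n$ large, so that $H(P_G)$ is generated by the hyperplane class in all weights under consideration.

**Lemma 4.1.** *For $n\gg0$, there is a connected $\mathbb Z/\ell$-variety $U$, which is $n$-proper with an equivariant compactification, with the following properties.*

1. *In weights $<n$, the ring $H(U)$ is generated by divisor classes and $H^0(U,\Omega^1)$. The latter has no invariants, and its elements survive to page $r$.*
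2. *There is an elementary $(r+1)$-fold $X_1\to U\times C$ whose non-zero differentials are $d_r^{0,1}$ and $d_r^{1,1}$.*
3. *Some eigenvector $y\in H^0(U,\Omega^1)$ satisfies $\int_{X_1}d_r(y)\,y\,u\ne0$.*

*Proof.* Take $S$, $L$, $\zeta$ and $g\colon X_0\to S$ from Proposition 3.5. Choose an embedding $\phi\colon S\to\mathbb P^n$. On $S_1=S\times\mathbb P^n$ put
$$A=L\otimes(\phi^*\mathcal O(1)\boxtimes\mathcal O(1))^{N},$$
where $N>\dim S_1$ is a power of $p$ large enough to make $A$ very ample.

Let $A_i$ be the pullback of $A$ from the $i$th factor of $S_1^\ell$. Let $U\to S_1^\ell$ be the torsor of isomorphisms $A_1^p\cong\cdots\cong A_\ell^p$, with the cyclic action of $\mathbb Z/\ell$. It is open in the join of $\ell$ copies of $S_1$, each embedded by $A^p$. The complement has codimension $\dim S_1+1$, so $U$ is $n$-proper.

Put $a_{ij}=a(A_i\otimes A_j^{-1})$, so that $a_{ij}+a_{jl}=a_{il}$. Then
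$$\Omega^1_U=\Omega^1_{S_1^\ell}|_U\oplus\bigoplus_{j>1}\mathcal O_U\,a_{1j}.$$
The direct image of $\mathcal O_U$ is the sum of the bundles $\bigotimes A_i^{pb_i}$ with $\sum b_i=0$. A non-zero vector $(b_i)$ has a negative entry. By Bott's formula on the corresponding $\mathbb P^n$, it contributes nothing to $H^s(U,\Omega^t)$ for $s<n$. So in weights $<n$, $H(U)$ is the exterior algebra over $H(S_1^\ell)$ on the $a_{1j}$. Their span is the reduced regular representation.

Let $\zeta_i$ be the pullback of $\zeta$ from the $i$th copy of $S$. Lemma 2.3 gives
$$\partial a_{ij}=\lambda\,\iota^{r-2}\,\mathrm{ch}(A_j)^{-p}(\zeta_i-\zeta_j),\qquad\lambda\in k^\times.$$
This proves (1).

Map $X_0$ to the first copy of $S_1$ by $(g,\mathrm{pt})$, and to the others by $(\mathrm{pt},\phi g)$. Then $A_1\otimes A_j^{-1}$ pulls back to $\chi$ for $j>1$, so the map lifts to $U$. Also $\zeta_i$ pulls back to zero for $i>1$.

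Apply Proposition 3.4 to $X_0\to U\times C$, and call the result $X_1$. By (c), all its classes of weight $<r+1$ survive to page $r$. By Proposition 2.2, only $d_r^{0,1}$ and its dual can be non-zero.

By (b), the $a_{ij}$ with $i,j>1$ are permanent on $X_1$. So (c) shows that $a_{12}$ spans $H^0(X_1,\Omega^1)$ modulo permanent classes. By (a), $\int_{X_1}d_r(a_{12})\,a_{12}\,u\ne0$. This proves (2).

For (3), take $y=\sum_i\epsilon^ia_{i1}$, where $\epsilon$ is a primitive $\ell$th root of unity. On $X_1$ it equals $\epsilon a_{12}$ modulo permanent classes. The pairing $\int d_r(x)x'$ vanishes when either argument is permanent, so (3) follows. ∎

The invariant part of $H(U)$ may still carry differentials. The next lemma replaces $U$ by a variety whose invariant part carries none.

**Lemma 4.2.** *There are a connected projective $\mathbb Z/\ell$-variety $Y$, an equivariant map $Y\to U$, and a projective $(r+1)$-fold $X'$ with maps to $X_1$ and $Y$ that agree over $U$, such that:*

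1. *$\int_{X'}=\pm\int_{X_1}$ on $H(X_1)$;*
2. *$H^1(Y,\mathcal O)=0$, $H^0(Y,\Omega^1)=H^0(U,\Omega^1)$, and classes of type $(1,1)$ on $Y$ are permanent;*
3. *all classes on $Y$ survive to page $r$, and invariant classes are permanent.*

*Proof.* Put $G=\mathbb Z/\ell$. Embed $X_1$ in $\tilde Z=U\times P_G\times\mathbb P^M$ over $U$, with constant second coordinate. Its translates are disjoint, so it also embeds in $\tilde Z/G$.

Apply Lemma 3.1(2) and then Construction 3.2, in both cases taking the cover $\tilde Z$ into account. Let $Y$ be the induced cover of the $(r+2)$-fold $X_1^+$, and let $X'=X_1^+\cap D$. The cover splits over $X_1$, hence over $D$, so $X'$ lifts to $Y$. Equation (1) gives the first claim.

In weights $<r+2$, $H(Y)$ is spanned by $H(\tilde Z)$ and the translates of the classes $j_*(\bar\xi^{\,b}x)$ with $x\in H(X_1)$. This gives (2). All these classes survive to page $r$, so by duality $Y$ has no earlier differentials.

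Suppose that $Y/G$ has a non-zero differential. It lies on a page $\ge r$, so by Proposition 2.2 either it or its dual has source of type $(0,1)$, $(1,1)$ or $(2,1)$. There are no invariant classes of type $(0,1)$. Classes of type $(1,1)$ are permanent. Classes of type $(2,1)$ come from $j_*H^1(X_1,\mathcal O)$, so they are permanent too. This is a contradiction. ∎

**Proposition 4.3.** *If $(r,s,t)$ crosses the middle in dimension $d$, there is an elementary $d$-fold with $d_r^{s,t}\ne0$.*

*Proof.* After passing to the dual triple if necessary, assume that $t>s$. Put $e=d-r$, and let $(r,s',t')$ be the dual triple. The weights $m=s+t$ and $m'=s'+t'$ are less than $d$, and $m+m'=2e+1$.

*The map to which we apply Proposition 3.4.* Put $X_0=X'\times C^{e-1}$. Consider the class $u$ on $X'$, together with generators of $H^1(\mathcal O)$ and $H^0(\Omega^1)$ on each copy of $C$. Number these $2e-1$ classes as $v_i$, in such a way that $v_1,\dots,v_{m-1}$ come from $C^{e-1}$ and their product has type $(s,t-1)$. Let $\tilde v_i\in F(X_0)$ be their lifts, pulled back from $C$.

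For each $i$, take the map $X_0\to C$ from which $v_i$ comes. Compose it with Frobenius if $v_i$ has type $(1,0)$, and with Verschiebung otherwise. As $C$ is ordinary, the composite pulls the positive-weight part of $F(C)$ back onto $k\tilde v_i$.

Let $J\subset C^\ell$ be the kernel of the sum map, with its cyclic action. All classes on $J\cong C^{\ell-1}$ are permanent, and none of weight one is invariant. Embed $C$ in $J$ by $x\mapsto(x,-x,0,\dots,0)$. Every eigenvector of weight one restricts non-trivially to $C$. Composing, we obtain $2e-1$ maps $X_0\to J$.

Let $G\subset(\mathbb Z/\ell)^m\times(\mathbb Z/\ell)^{m'}$ be the subgroup on which the coordinates in each of the two factors sum to zero. Put
$$Z=\big((Y\times J^{m-1})\times(Y\times J^{m'-1})\times P_G\big)/G.$$
Define $X_0\to Z$ using $X'\to Y$ twice, the maps to $J$ in their given order, and a constant map to $P_G$. Let $X\to Z$ be given by Proposition 3.4.

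*Classes on $Z$.* In weights $<d$, $H(Z)$ has a basis of products
$$x=y_1y_2\,w_1\cdots w_{2e-1}\,h^b.$$
Here $h$ is the hyperplane class, and $y_i\in H(Y)$ and $w_i\in H(J)$ are homogeneous eigenvectors. The classes $y_1,w_1,\dots,w_{m-1}$ share one character, and $y_2,w_m,\dots,w_{2e-1}$ share another. If both characters are trivial, then $x$ is permanent by Lemma 4.2.

Otherwise $x$ has weight at least $\min(m,m')$. Write $\partial(y_1y_2)=\iota^{r-2}\zeta'$, with $\zeta'$ an eigenvector of the same character. Take $\zeta'=0$ if $y_1y_2$ is permanent, and take it from $U$ if $y_1y_2$ has type $(0,1)$. Choose eigenvector lifts $\tilde w_i$ of the $w_i$, and put
$$\zeta_x=\zeta'\,\tilde w_1\cdots\tilde w_{2e-1}\,\xi(\mathcal O(1))^b\in F(Z).$$
Then $\partial x=\pm\iota^{r-2}\zeta_x$. The weight of $\zeta_x$ is at least
$$\min(m,m')+2r-1=2d-\max(m,m')>d.$$

Suppose that $\zeta_x$ is non-zero on $X_0$. Then $b=0$, and every $w_i$ has weight at most one. Also $\zeta'|_{X'}$ is a non-z torsion element. Since $X'$ has dimension $r+1$, Proposition 2.2 and (T) force $y_1y_2$ to have type $(0,1)$ or $(1,1)$. The second type is permanent by Lemma 4.2(2), so it is excluded.

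Thus one of $y_1,y_2$ is constant, and the $w_i$ sharing its character are constant as well. The other has non-trivial character, so the $w_i$ sharing that character have weight one. There are two cases.

- The class $x$ has type $(s,t)$, and $\zeta_x|_{X_0}$ is a multiple of $\zeta'\tilde v_1\cdots\tilde v_{m-1}$.
- The class $x$ has type $(s',t')$, and $\zeta_x|_{X_0}$ is a multiple of $\zeta'\tilde v_m\cdots\tilde v_{2e-1}$.

In both cases $\zeta'|_{X'}$ comes from the torsion of $F^r_0(X_1)$, which has dimension at most one by (T).

Now apply Proposition 3.4(b) to linear combinations of the $\zeta_x$. In each of the types $(s,t)$ and $(s',t')$, a subspace of codimension at most one becomes permanent on $X$. In every other type of weight $<d$, all classes on $Z$ become permanent on $X$.

*Upper bound.* By Proposition 3.4(c), all classes of weight $<d$ on $X$ survive to page $r$. Modulo permanent classes, they have types $(s+i,t+i)$ or $(s'+i,t'+i)$ with $i\ge0$. For $i=0$, each of these quotients has dimension at most one.

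Consider a non-zero dual pair of differentials on page $r'$. One source has weight $<d$. So it belongs to one of these two families, and $r'\ge r$. The weights of the two sources add up to $m+m'-2(r'-r)$, so the other source also has weight $<d$. Their degrees add up to $1$, so it belongs to the other family. Comparing weights gives $r'=r$, and $i=0$ for both sources.

Hence only $d_r^{s,t}$ and its dual can be non-zero, and they have rank at most one.

*Lower bound.* Take $y$ from Lemma 4.1(3). Multiplying it by eigenvectors of weight one on the copies of $J$, we obtain classes $\alpha,\beta\in H(Z)$ whose pullbacks to $X_0$ are $yv_1\cdots v_{m-1}$ and $yv_m\cdots v_{2e-1}$. By Proposition 3.4(a) and Lemma 4.2(1), $\int_Xd_r(\alpha)\beta$ is a non-zero multiple of $\int_{X_1}d_r(y)\,y\,u$. So $d_r\alpha\ne0$ on $X$. ∎

*Proof of Theorem 1.3.* The zero function is realized by $\mathbb P^d$. By Proposition 4.3, any other function as in the theorem equals $\sum_{i=1}^n\rho_{X_i}$, for elementary $d$-folds $X_i$ whose differentials cross the middle. It remains to replace their disjoint union by a connected variety.

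Let $\alpha_i,\beta_i\in H(X_i)$ support the two differentials. Choose base points, and embed $X_i$ in
$$Z=X_1\times\cdots\times X_n\times\mathbb P^2$$
as the $i$th axis, using distinct points of $\mathbb P^2$. Apply Construction 3.2 to $\coprod X_i\subset Z$, obtaining a connected $d$-fold $X=X^\flat$. We claim that in weights $<d$, the $\alpha_i$ and $\beta_i$ span $H(X)$ modulo permanent classes.

First consider classes from $Z$. Collapsing factors to their base points splits the exact couple of $Z$ into summands indexed by sets of factors. Apart from the constants and the summands belonging to a single $X_i$, these restrict to zero on $\coprod X_i$.

Let $x$ be a class in such a summand with $\partial x\ne0$. Write $\partial x=\iota^b\zeta$ with $\zeta$ in that summand and $b$ maximal. Then $\bar\zeta$ is a non-zero boundary. By the Künneth formula it has weight $>d$. So $x$ is permanent on $X$ by Lemma 3.3.

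Next consider $j_*(\bar\xi^{\,b}x)$ with $x\in H(X_i)$. This is permanent if $x$ is. So let $x$ be $\alpha_i$ or $\beta_i$, and write $\partial x=\iota^{r-2}\zeta$, where $r$ is the page of the differentials of $X_i$. The weight $w$ of $\zeta$ exceeds $d$.

By the projective bundle formula, boundaries of the same degree as $\zeta$ on the exceptional divisor over $X_i$ have weight at most $w+2(c-1)$. So (T) gives $\xi^{b+c}\zeta=0$ there. By Lemma 3.3, $j_*(\xi^b\zeta)$ vanishes on $X$. This proves the claim.

Finally, fix $r$ and consider those $\alpha_i,\beta_i$ whose differentials lie on page $r$. By (1), the matrix $\int_Xd_r(x)x'$ on these classes agrees up to sign with the corresponding matrix on $\coprod X_i$. It is therefore invertible, and $\rho_X\ge\sum\rho_{X_i}$. The claim gives equality for sources of weight $<d$, and duality gives it for the others.

If $d<2p$, every admissible triple satisfies $s+t+2r-1\ge2p>d$. By duality it also satisfies $s+t<d$, so it crosses the middle. ∎

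*Proof of Theorem 1.2.* Let $X$ be smooth and proper, and let $m_n$ be the total rank of the differentials leaving degree $n$. Then $\delta_n=m_n+m_{n+1}$. Proposition 2.2 gives $m_n=m_{1-n}$, and $m_n=0$ for $n>d-p$. This is the stated formula.

Conversely, let $1\le n\le d-p$. Let $w$ be whichever of $d-p$ and $d-p+1$ has the parity of $n$. The triple
$$\Big(p,\ \frac{w-n}2,\ \frac{w+n}2\Big)$$
is admissible and crosses the middle, and its source has degree $n$. Apply Theorem 1.3 to the function that takes the value $m_n$ on this triple and its dual, for each $n$. ∎

*Proof of Corollary 1.5.* Disjoint unions add ranks, and $-1\equiv N-1\pmod N$. So it suffices to show that every admissible function supported on one page $r$ is an integral combination of functions $\rho_X$.

Put $e=d-r$, and encode such a function as
$$P=\sum\rho(r,s,t)\,x^sy^{t-1}.$$
It lies in the group $\mathcal P_e$ of integral polynomials satisfying $P=x^ey^{e-1}P(1/x,1/y)$. Proposition 4.3 realizes $1+x\in\mathcal P_1$ and $x+xy\in\mathcal P_2$.

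Taking the product with $\mathbb P^1$, $\mathbb P^2$ or $C$ multiplies $P$ by the Hodge polynomial of that factor, and creates no differentials on other pages. Taking differences, we can therefore multiply by $1+xy$ or by $x+y$, raising $e$ by one. We can also multiply by $xy$, raising $e$ by two.

Given $P\in\mathcal P_e$, subtract a combination of the polynomials $(1+x)(1+xy)^i(x+y)^{e-1-i}$ to arrange that $P(0,y)=0$. By symmetry, $P(x,0)$ then involves only $x,\dots,x^{e-1}$. Subtract a combination of the polynomials $(x+xy)(1+xy)^i(x+y)^{e-2-i}$ to remove these terms. What remains lies in $xy\,\mathcal P_{e-2}$, and we conclude by induction on $e$. ∎

Our method does not settle the following question when $d\ge2p$.

**Question 4.4.** Is every admissible function equal to $\rho_X$ for a smooth projective variety $X$?
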